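\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\z}{\zeta}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[A short proof of the off-diagonal kernel estimate]{A short proof of the off-diagonal upper estimate for Bergman reproducing kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Pennanen, R\"atty\"a, Wang and Wu showed that the Bergman kernel of a radial weight on the unit disc, or any one of its derivatives, obeys a sharp off-diagonal upper estimate exactly when the moments of the weight are doubling. We give a short self-contained proof of their theorem. The doubling condition keeps the complex moments away from zero in a sector. The kernel is therefore a Lindel\"of integral along two rays, and the estimate follows by taking absolute values under the integral sign. The argument needs no finite differences and no bounds for higher derivatives of the moments, and it treats all derivatives of the kernel at once.
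\end{abstract}

\maketitle

\section{Introduction and main results}

The Bergman kernel of a radial weight is an explicit power series, but its size away from the diagonal cannot be read off from the size of the terms. The coefficients are positive and increasing, and the sum is small only because of cancellation. Estimates which capture this cancellation are a basic tool for studying operators through their kernels. Recent examples include the weak-type inequality for the Bergman projection~\cite{LW} and the study of Ces\`aro operators induced by Bergman kernels~\cite{BP}.

The aim of this note is to give a simple proof of the sharp estimate of this kind found in~\cite{PRWW}. By a radial weight we mean a non-negative integrable function $\om$ on the unit disc $\D$ such that $\om(z)=\om(|z|)$. As usual, we assume that $\int_r^1\om(t)\,dt>0$ for all $0<r<1$, so that the kernel exists. The Bergman space $A^2_\om$ consists of the analytic functions $f$ in $\D$ with
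$$
\|f\|_{A^2_\om}^2=\int_\D|f|^2\om\,dA<\infty,
$$
where $dA$ is area measure divided by $\pi$. Its reproducing kernel is
\begin{equation}\label{kernel}
B^\om_a(z)=\sum_{k=0}^\infty\frac{(\overline az)^k}{2\om_{2k+1}},\quad \om_s=\int_0^1r^s\om(r)\,dr,\quad a,z\in\D.
\end{equation}
We allow the index $s$ to be complex. The function $s\mapsto\om_s$ is analytic for $\operatorname{Re}s>1$, and it is positive and decreasing on $[1,\infty)$. The class $\DD$ consists of the radial weights for which
\begin{equation}\label{doubling}
\om_x\le C_0\,\om_{2x},\quad 1\le x<\infty,
\end{equation}
with some constant $C_0\ge1$. We write $\|f\|_{H^\infty}=\sup_{\D}|f|$, and
$$
\|f\|_\B=|f(0)|+\sup_{z\in\D}(1-|z|^2)|f'(z)|
$$
is the Bloch norm. The result we prove is \cite[Theorem~1]{PRWW}.

\begin{theorem}[Pennanen, R\"atty\"a, Wang and Wu]\label{main}
For every radial weight $\om$ and every $n\in\N_0=\N\cup\{0\}$, these five conditions are equivalent:
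\begin{enumerate}
\item[\rm(i)] $\displaystyle\left|(B^\om_a)^{(n)}(z)\right|\lesssim|a|^n\frac{\kappa(a,z)^{n+1}}{\om_{\kappa(a,z)}},\quad\kappa(a,z)=\frac2{|1-\overline az|},\quad a,z\in\D$;
\item[\rm(ii)] $\displaystyle\left\|(B^\om_a)^{(n)}\right\|_{H^\infty}\lesssim\frac{|a|^n}{\om_{\frac1{1-|a|}}(1-|a|)^{n+1}},\quad a\in\D$;
\item[\rm(iii)] $\displaystyle\left\|(B^\om_a)^{(n)}\right\|_{\B}\lesssim\frac{|a|^n}{\om_{\frac1{1-|a|}}(1-|a|)^{n+1}},\quad a\in\D$;
\item[\rm(iv)] $\displaystyle\left\|(B^\om_a)^{(n)}\right\|_{A^2_\om}^2\lesssim\frac{|a|^{2n}}{\om_{\frac1{1-|a|}}(1-|a|)^{2n+1}},\quad a\in\D$;
\item[\rm(v)] $\om\in\DD$.
\end{enumerate}
\end{theorem}

The substance of the theorem is that (v) implies (i), and we know of two earlier approaches to this implication. In~\cite{PRWW}, the series \eqref{kernel} is cut at the index $\kappa(a,z)$ and its tail is multiplied by $(1-\overline az)^N$, with $N$ large depending on $\om$. The resulting $N$-th differences are handled by Lagrange's theorem, Fa\`a di Bruno's formula and known characterizations of $\DD$, and the boundary terms by induction on $N$. Derivatives of the kernel are then identified with kernels of auxiliary weights. Li and Wang \cite[Section~6]{LW} obtained the kernel estimates they need in another way, by a dyadic partition of unity, discrete summation by parts, and derivative bounds proved by induction on the order. Both approaches extract the cancellation from high-order smoothness of the coefficients.

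Our proof needs only one first-order inequality,
$$
|\om_{x+iy}-\om_x|\le\frac{2|y|}{x}\,\om_{x/2},\quad x\ge2,
$$
which holds for every radial weight. When $\om\in\DD$, it shows that $1/\om_s$ is analytic in a sector around the positive axis, and is at most $2/\om_{\operatorname{Re}s}$ in modulus there. The residue theorem then converts \eqref{kernel} into an integral along two rays. On these rays the oscillation of $(\overline az)^k$ has become exponential decay at a rate comparable to $|1-\overline az|$, so no cancellation remains to be exploited. Differentiating the kernel merely puts a polynomial factor in the integrand.

The passage from a power series to such an integral is classical. It belongs to the theory of analytic continuation of Le~Roy~\cite{LeRoy} and Lindel\"of \cite[Chapter~V]{Lindelof}; see \cite[Section~1]{FGS} for a modern account. Kiro and Sodin~\cite{KS} applied the related Abel--Plana formula to entire functions whose coefficients are reciprocals of moments, assuming regular behavior of the moments in an angle. What we add is the observation that \eqref{doubling} alone provides a suitable sector, and that the integral then gives (i) directly. The inequality displayed above is a complex counterpart of the first-order case of the moment estimate \cite[(1.3)]{PR2021} used in~\cite{PRWW}. The growth bound \eqref{growth} below is standard \cite[Lemma~2.1]{Pel}. For the necessity of (v) we keep the idea of~\cite{PRWW}, which is to retain a single block of a positive series. These references are given for credit only, as the proof does not rely on any of them.

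Theorem~\ref{main} is proved in Section~\ref{sec2}. In Section~\ref{sec3} we note that the same integral continues the kernel analytically across the unit circle, and that it also applies to fractional derivatives.

Finally, $X\lesssim Y$ and $Y\gtrsim X$ both mean that $X\le CY$ with a constant $C$ depending only on the fixed data, which are usually $\om$ and $n$.

\section{Proof of Theorem~\ref{main}}\label{sec2}

We use two lemmas. The first contains all that we need to know about doubling weights.

\begin{lemma}\label{moments}
Let $\om$ satisfy \eqref{doubling}, and set $\e=1/(4C_0)$ and $\beta=\log_2C_0$. Then
\begin{equation}\label{sector}
|\om_{x+iy}|\ge\frac{\om_x}2,\quad x\ge2,\quad|y|\le\e x,
\end{equation}
and
\begin{equation}\label{growth}
\om_t\le\left(1+\frac{2x}t\right)^\beta\om_x,\quad x,t\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Since $\log u\le u$, we have $|r^{iy}-1|\le|y|\log\frac1r\le\frac{2|y|}xr^{-x/2}$ for $0<r<1$. Integration against $r^x\om(r)\,dr$ gives
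$$
|\om_{x+iy}-\om_x|\le\frac{2|y|}x\,\om_{x/2}\le2\e C_0\,\om_x=\frac{\om_x}2,
$$
and \eqref{sector} follows. For \eqref{growth}, take the least $j\in\N_0$ with $2^jt\ge x$. Then $2^j\le1+2x/t$ and $\om_t\le C_0^j\om_{2^jt}\le2^{j\beta}\om_x$.
\end{proof}

The second lemma is an estimate for Lindel\"of's integral. For $0<\e\le1$, let
$$
\Sigma=\left\{s=x+iy:|y|\le\e\left(x-\tfrac12\right)\right\}.
$$

\begin{lemma}\label{lindelof}
Let $\z\in\D$, $\kappa=2/|1-\z|$ and $\gamma\ge0$. If $\phi$ is analytic in a neighborhood of $\Sigma$ and $|\phi(s)|\le A(1+x/\kappa)^\gamma$ on $\Sigma$, then
$$
\left|\sum_{k=1}^\infty\phi(k)\z^k\right|\le C(\e,\gamma)A\kappa.
$$
\end{lemma}

\begin{proof}
We may assume that $\z\ne0$. Write $-\z=\rho e^{i\theta}$ with $0<\rho<1$ and $|\theta|\le\pi$, and set
$$
g(s)=\frac{\rho^se^{i\theta s}}{\sin\pi s}.
$$
The residue of $g$ at an integer $k$ is $\z^k/\pi$. For $N\in\N$, the boundary of the triangle $\Sigma\cap\{x\le N+\frac12\}$ stays at distance at least $\e/4$ from the integers. The identity $|\sin\pi s|^2=\sin^2\pi x+\sinh^2\pi y$ therefore gives $|\sin\pi s|\gtrsim e^{\pi|y|}$ on this boundary, and so
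\begin{equation}\label{g}
|g(s)|\lesssim\rho^xe^{-(\pi-|\theta|)|y|}
\end{equation}
there, with a constant depending only on $\e$. Apply the residue theorem to $\phi g$ on the triangle. The vertical side contributes $O(N^{\gamma+1}\rho^N)$, which tends to zero as $N\to\infty$. Hence
\begin{equation}\label{representation}
\sum_{k=1}^\infty\phi(k)\z^k=\frac1{2i}\int_{\partial\Sigma}\phi(s)g(s)\,ds,
\end{equation}
where $\partial\Sigma$ is positively oriented and consists of the rays $s=\frac12+t\pm i\e t$, $t\ge0$.

On these rays $x\ge|y|=\e t$, and thus $\rho^x\le e^{-(1-\rho)\e t}$. Also $|\arg\z|=\pi-|\theta|$, so that
$$
(1-\rho)+(\pi-|\theta|)\ge|1-\z|=\frac2\kappa.
$$
Consequently \eqref{g} gives $|g(s)|\lesssim e^{-2\e t/\kappa}$. Since $\kappa\ge1$, the modulus of \eqref{representation} is at most a constant $C(\e,\gamma)$ times
\[
A\int_0^\infty\left(1+\frac t\kappa\right)^\gamma e^{-2\e t/\kappa}\,dt
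=A\kappa\int_0^\infty(1+u)^\gamma e^{-2\e u}\,du.\qedhere
\]
\end{proof}

\noindent\emph{Proof of Theorem~\ref{main}.}
For $m\in\N_0$, put
$$
\phi_m(s)=\frac{(s+1)\cdots(s+m)}{2\om_{2s+2m+1}},\quad F_m(\z)=\sum_{k=0}^\infty\phi_m(k)\z^k,
$$
where the empty product is $1$. Termwise differentiation of \eqref{kernel} and the orthogonality of the monomials give
\begin{equation}\label{derivative}
(B^\om_a)^{(m)}(z)=\overline a^{\,m}F_m(\overline az)
\end{equation}
and
\begin{equation}\label{parseval}
\left\|(B^\om_a)^{(n)}\right\|_{A^2_\om}^2=|a|^{2n}\sum_{k=0}^\infty2\om_{2k+1}\phi_n(k)^2|a|^{2k}.
\end{equation}
We write $R=1/(1-|a|)$, so that $1\le\kappa(a,z)\le2R$. We also recall that $\|f\|_\B\le2\|f\|_{H^\infty}$ by the Schwarz--Pick lemma.

\medskip

\emph{Condition {\rm(v)} implies {\rm(i)}.}
Take $\e$ and $\beta$ from Lemma~\ref{moments}, and let $m\in\N_0$, $\z\in\D$ and $\kappa=2/|1-\z|\ge1$. If $s\in\Sigma$, then $2s+2m+1$ lies in the region described in \eqref{sector}. Hence $\phi_m$ is analytic in a neighborhood of $\Sigma$, and \eqref{sector} followed by \eqref{growth} with $t=\kappa$ gives
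\begin{equation}\label{phi}
|\phi_m(s)|\le\frac{(2x+m)^m}{\om_{2x+2m+1}}\lesssim\frac{\kappa^m}{\om_\kappa}\left(1+\frac x\kappa\right)^{m+\beta},\quad s\in\Sigma.
\end{equation}
The constant term satisfies $\phi_m(0)\lesssim1/\om_\kappa$, again by \eqref{growth}. Lemma~\ref{lindelof} now yields
\begin{equation}\label{F}
|F_m(\z)|\lesssim\frac{\kappa^{m+1}}{\om_\kappa},\quad\z\in\D,
\end{equation}
with a constant depending only on $C_0$ and $m$. By \eqref{derivative}, the case $m=n$ is (i).

\medskip

\emph{Condition {\rm(v)} implies {\rm(ii)--(iv)}.}
If $|\z|\le|a|$, then $\kappa\le2R$, and so \eqref{F} and \eqref{doubling} give $|F_m(\z)|\lesssim R^{m+1}/\om_R$. With $m=n$ this proves (ii), and hence (iii). Next, $\om_{2k+1}\lesssim\om_{2k+2n+1}$ by \eqref{growth}, and therefore
$$
2\om_{2k+1}\phi_n(k)^2\lesssim(k+1)\cdots(k+n)\,\phi_n(k)\le\phi_{2n}(k),\quad k\in\N_0.
$$
Thus \eqref{parseval} is dominated by $|a|^{2n}F_{2n}(|a|^2)\lesssim|a|^{2n}R^{2n+1}/\om_R$, which is (iv).

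\medskip

\emph{Each of {\rm(i)--(iv)} implies {\rm(v)}.}
Let $\om$ be any radial weight, $R\ge2$ and $a=1-1/R$. There are at least $R/2$ integers $k$ in $[2R,3R]$. Since $a^R\ge\frac14$ and the moments decrease, each such $k$ satisfies
$$
a^{2k}\ge4^{-6},\quad\phi_{n+1}(k)\ge\frac{R^{n+1}}{2\om_{4R}},\quad2\om_{2k+1}\phi_n(k)^2\ge\frac{R^{2n}}{2\om_{4R}}.
$$
Keeping only these terms in $F_{n+1}(a^2)$ and in \eqref{parseval}, we obtain
\begin{equation}\label{lower}
\begin{split}
\left\|(B^\om_a)^{(n)}\right\|_\B&\ge(1-a)a^{n+1}F_{n+1}(a^2)\gtrsim\frac{R^{n+1}}{\om_{4R}},\\
\left\|(B^\om_a)^{(n)}\right\|_{A^2_\om}^2&\gtrsim\frac{R^{2n+1}}{\om_{4R}}.
\end{split}
\end{equation}
On the other hand, $\om_R$ and $\om_{\kappa(a,z)}$ are both at least $\om_{2R}$. So each of (i), (ii) and (iii) bounds the first norm by a constant times $R^{n+1}/\om_{2R}$, while (iv) bounds the second by a constant times $R^{2n+1}/\om_{2R}$. In every case $\om_{2R}\lesssim\om_{4R}$ for $R\ge2$, that is, $\om_x\lesssim\om_{2x}$ for $x\ge4$. For $1\le x\le4$ we have $\om_x/\om_{2x}\le\om_1/\om_8$. Hence $\om\in\DD$.\hfill$\Box$

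\medskip

The proof also shows that the bounds (ii)--(iv) are two-sided when $\om\in\DD$, as noted in~\cite{PRWW}. The three norms depend only on $|a|$. For $|a|\ge\frac12$ the reverse inequalities are contained in \eqref{lower}, and for $|a|<\frac12$ they follow from $|(B^\om_a)^{(n)}(0)|=|a|^n\phi_n(0)$.

\section{Further discussion}\label{sec3}

The integral in \eqref{representation} converges on a set larger than the disc. As is usual with Lindel\"of integrals, this gives an analytic continuation.

\begin{corollary}\label{continuation}
Let $\om$ satisfy \eqref{doubling}, and let $\e=1/(4C_0)$. Then the function $F_0$, for which $B^\om_a(z)=F_0(\overline az)$, extends analytically to $\D\cup\Omega$, where
$$
\Omega=\left\{\rho e^{i\psi}:0<|\psi|\le\pi,\ 0<\rho<e^{\e|\psi|}\right\}.
$$
In particular, $F_0$ is analytic at every point of the unit circle other than $1$.
\end{corollary}

\begin{proof}
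For $\z=\rho e^{i\psi}\in\Omega$, define $g(s)=(-\z)^s/\sin\pi s$ with the principal branch. This is analytic in $\z$, and it satisfies \eqref{g} on $\partial\Sigma$ with $\pi-|\theta|=|\psi|$. By \eqref{phi} with $m=0$ and $\kappa=2$,
$$
|\phi_0(s)g(s)|\lesssim\rho^{1/2}(1+t)^\beta e^{-(\e|\psi|-\log\rho)t},\quad s=\tfrac12+t\pm i\e t.
$$
The right-hand side of \eqref{representation}, with $\phi=\phi_0$, thus converges locally uniformly in $\Omega$. It equals $F_0-\phi_0(0)$ on $\D\cap\Omega$.
\end{proof}

The hypothesis of Lemma~\ref{lindelof} is preserved under products, so other coefficients built from moments can be treated in the same way. For example, let $\om,\nu\in\DD$ have a common doubling constant $C_0$, and let $D^\nu$ be the fractional derivative which divides the $k$-th Taylor coefficient by $\nu_{2k+1}$. Then $D^\nu(B^\om_a)(z)=\sum_{k\ge0}\phi(k)(\overline az)^k$, where $\phi(s)=1/(2\om_{2s+1}\nu_{2s+1})$. With $\kappa=\kappa(a,z)$, Lemma~\ref{moments} gives
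$$
|\phi(s)|\lesssim\frac{(1+x/\kappa)^{2\beta}}{\om_\kappa\nu_\kappa},\quad s\in\Sigma\cup\{0\}.
$$
Lemma~\ref{lindelof} then yields the pointwise estimate
$$
\left|D^\nu(B^\om_a)(z)\right|\lesssim\frac{\kappa(a,z)}{\om_{\kappa(a,z)}\nu_{\kappa(a,z)}},\quad a,z\in\D,
$$
stated in \cite[Theorem~5]{PRWW}.

\end{document}
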